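\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\OO{\mathcal{O}}
\def\US{{\rm (US)}}
\def\UT{{\rm (UT)}}
\def\ST{S\text{-}T}
\def\TS{T\text{-}S}

\title{Fuglede's conjecture on the groups $H\times\mathbb{Z}_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be an arbitrary finite abelian group. We determine when each direction of Fuglede's conjecture holds on $H\times\Z_N$, provided that the prime factors of $N$ exceed $|H|$ and the repeated ones are far enough apart. The answer does not depend on $N$. Tiles are spectral if and only if $H$ has universal spectra, and spectral sets tile if and only if $H$ has universal tiling complements. Universal spectra pass from $H$ to $H\times\Z_N$ for every $N$ coprime to $|H|$. As an application, Fuglede's conjecture holds on $\Z_p^2\times\Z_M\times\Z_{q^b}$ for all primes $q>p^2$, all $b$, and all odd square-free $M$ coprime to $pq$.
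\end{abstract}

\section{Introduction}

Consider a Borel set $\Omega$ of positive finite Haar measure in a locally compact abelian group $G$. It is \emph{spectral} when $L^2(\Omega)$ has an orthogonal basis made of characters of $G$. It is a \emph{tile} when some family of its translates partitions $G$ up to a null set. The following was conjectured by Fuglede \cite{f} for $G=\mathbb{R}^d$.

\begin{conjecture}
The spectral sets of $G$ are exactly the tiles of $G$.
\end{conjecture}

Both directions fail in $\mathbb{R}^d$ for $d\ge3$ \cite{t,m,km1,km2,fmm}, and by a recent preprint \cite{z} also for $d=2$. The counterexamples come from finite abelian groups, and the problem on the line reduces to finite cyclic groups \cite{dl,fs}. One would therefore like to know which finite abelian groups satisfy the conjecture. As in \cite{dl}, we write $\ST(G)$ if every spectral set of $G$ tiles, and $\TS(G)$ for the converse.

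Among cyclic groups, the conjecture was proved for the orders $p^a$ \cite{l}, $p^aq$ \cite{mk}, $pqr$ \cite{shi} and $pqrs$ \cite{kmsv}. Recent preprints treat square-free orders \cite{tz} and the orders $p^aq^b$ \cite{sw,fk}. Proofs of the Coven--Meyerowitz conjecture, which gives $\TS(\Z_N)$ for all $N$, have also been announced (see \cite{pr} and the introduction of \cite{sw}). Less is known for non-cyclic groups, where the positive results include $\Z_p^2$ \cite{imp}, $\Z_p^2\times\Z_q$ \cite{ks}, $\Z_p^2\times\Z_q^2$ \cite{fks} and $\TS(\Z_p^3)$ \cite{aten}. Each of these is proved by an analysis adapted to the group in question.

In this paper we allow an arbitrary finite abelian group $H$ and study the products $H\times\Z_N$. The following properties of $H$, which go back to \cite{lw,pw}, turn out to be the relevant ones.
\begin{itemize}
\item[\US] For every tile $T$ of $H$, there is one set which is a spectrum of all the tiling complements of $T$.
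\item[\UT] For every spectral set $B$ of $H$, there is one set which is a tiling complement of all the spectra of $B$.
\end{itemize}
Clearly \US{} implies $\TS(H)$ and \UT{} implies $\ST(H)$. Let $v_p$ denote the $p$-adic valuation. We shall use the condition
\begin{equation}\label{sep}
q>|H|\prod_{p\mid N,\ p<q}p^{\,v_p(N)-1}\qquad\text{for every prime $q$ with }q^2\mid N,
\end{equation}
where the product is over primes. This condition is void for square-free $N$. If $q$ is the only repeated prime factor of $N$, it says $q>|H|$, whatever the exponent of $q$. Our main result is the following.

\begin{theorem}\label{main}
Let $H$ be a finite abelian group. Let $N>1$ be an odd integer which satisfies \eqref{sep} and whose prime factors all exceed $|H|$. Then
\begin{itemize}
\item[(1)] $\ST(H\times\Z_N)$ holds if and only if $H$ has \UT;
\item[(2)] $\TS(H\times\Z_N)$ holds if and only if $H$ has \US.
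\end{itemize}
\end{theorem}

Thus, for each $H$, one finite check decides the conjecture on all these groups. One of the four implications needs no assumption on the size of the primes.

\begin{theorem}\label{main2}
If $H$ has \US, then so does $H\times\Z_N$ for every $N$ coprime to $|H|$.
\end{theorem}

For some $H$ we can also allow small simple prime factors in Theorem \ref{main}(1). This gives the following explicit families.

\begin{corollary}\label{families}
Let $p$ and $r$ be distinct primes.
\begin{itemize}
\item[(a)] Let $H=\Z_p^2$ or $H=\Z_{p^a}$. Fuglede's conjecture holds on $H\times\Z_N$ for every odd $N$ which is coprime to $p$ and satisfies \eqref{sep}.
\item[(b)] Let $H=\Z_{p^ar^c}$. Fuglede's conjecture holds on $H\times\Z_N$ for every $N$ as in Theorem \ref{main}.
\item[(c)] Every tile of $\Z_p^3\times\Z_N$ is spectral, for every $N$ coprime to $p$.
\end{itemize}
\end{corollary}

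\begin{corollary}\label{padic}
Let $H$ be a finite abelian group and let $q>|H|$ be an odd prime. Fuglede's conjecture holds for the compact open subsets of $H\times\Q_q$ if and only if $H$ has both \US{} and \UT.
\end{corollary}

These results do not settle the conjecture on all cyclic groups, and hence not on the line. The lower bounds on the primes are essential to our proof of Theorem \ref{main}(1). For instance, the group $\Z_{360}$ is not covered.

The main new tool is Lemma \ref{dich}. To a spectral pair in $K\times\Z_{q^b}$, where $q$ is odd and $q\nmid|K|$, it attaches an orthogonal projection $\Pi$. When $\Pi=0$ or $\Pi=I$, the pair descends to $K\times\Z_{q^{b-1}}$. We show that any other value of $\Pi$ gives a block of the character table of $K$ whose norm is too large.

Several ingredients are due to others. Induction by adjoining a large prime appears in \cite{fkms} and \cite{so}, for a prime which exceeds the order of the remaining cyclic group and occurs to the first power. Tan and Zhang \cite{tz} remove an odd simple prime which does not divide the cardinality. Our Proposition \ref{case1} extends this to prime powers by the same $q$-adic descent. Projections onto residue classes of columns are also used in \cite{sw}. Slabs were introduced by \L aba and Londner \cite{ll}, and the congruence argument in Lemma \ref{slab} is modelled on Tijdeman's \cite{tij}. For trivial $H$, Theorem \ref{main2} is essentially the announced result on cyclic groups mentioned above, and we claim no novelty in that case. The layered sets used for the ``only if'' parts come from \cite{km1,m,fmm}. Corollary \ref{families}(b) relies on \cite{fk}.

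Section \ref{s2} fixes the notation and collects some facts on character sums. Section \ref{s3} constructs the projection $\Pi$. Section \ref{s4} deals with tiles and Section \ref{s5} with spectral sets. The proofs of the results above are completed in Section \ref{s6}.

\section{Preliminaries}\label{s2}

\subsection{Spectral sets}
We identify a finite abelian group $G$ with its dual by means of a symmetric nondegenerate bicharacter $\langle\cdot,\cdot\rangle$. For a multi-set $X$ in $G$, put $\widehat X(g)=\sum_{x\in X}\langle x,g\rangle$. Two nonempty sets $A,B\subset G$ form a \emph{spectral pair} if $|A|=|B|$ and $\widehat A$ vanishes on $(B-B)\setminus\{0\}$. This means that the square matrix $(\langle a,\beta\rangle)_{a\in A,\beta\in B}$ has orthogonal columns, or equivalently orthogonal rows. So the notion is symmetric, and each set is called a \emph{spectrum} of the other.

\subsection{Tiles}
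We write $A\oplus T=G$ if every element of $G$ is uniquely of the form $a+t$ with $a\in A$ and $t\in T$. Each set is then a \emph{tiling complement} of the other. This happens if and only if $|A||T|=|G|$ and $(A-A)\cap(T-T)=\{0\}$. It also happens if and only if $|A||T|=|G|$ and $\widehat A\,\widehat T$ vanishes off $0$.

A subset of a subgroup $G_0\le G$ tiles $G$ if and only if it tiles $G_0$. It is spectral in $G$ if and only if it is spectral in $G_0$, because characters of $G_0$ extend to $G$.

\subsection{Vanishing character sums}
From here until the end of Section \ref{s5}, $K$ is a finite abelian group, $q$ is a prime not dividing $|K|$, and, for $b\ge1$,
$$
G=K\times\Z_{q^b},\qquad G'=K\times\Z_{q^{b-1}}.
$$
On $G$ we use the bicharacter $\langle(u,x),(v,y)\rangle=\langle u,v\rangle\omega^{xy}$ with $\omega=e^{2\pi i/q^b}$, and likewise on $G'$. Put $\zeta=e^{2\pi i/q}$ and $\OO=\Z[e^{2\pi i/|K|}]$. For a multi-set $X$ in $G$ and $\psi\in K$, put
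$$
X_x(\psi)=\sum_{(u,x)\in X}\langle u,\psi\rangle\in\OO\qquad(x\in\Z_{q^b}).
$$

\begin{lemma}\label{galois}
Let $s$ be an integer prime to $q$.
\begin{itemize}
\item[(1)] If $\widehat X(\psi,y)=0$, then $\widehat X(\psi,sy)=0$.
\item[(2)] We have $\widehat X(\psi,s)=0$ if and only if $X_x(\psi)$ depends only on $x\bmod q^{b-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $q\nmid|K|$, the cyclotomic polynomial $\Phi_{q^b}(z)=\sum_{i<q}z^{iq^{b-1}}$ is irreducible over the fraction field of $\OO$. Hence $\omega\mapsto\omega^s$ extends to an automorphism fixing $\OO$, which gives (1). Moreover, $\widehat X(\psi,s)=0$ if and only if $\Phi_{q^b}$ divides $\sum_{0\le x<q^b}X_x(\psi)z^x$. This gives (2).
\end{proof}

For a set $X\subset G$, define
$$
V(X)=\{v_q(x-x'):\ (u,x),(u,x')\in X,\ x\ne x'\}\subset\{0,\dots,b-1\}.
$$

\begin{lemma}\label{count}
Let $X,A,B\subset G$.
\begin{itemize}
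\item[(1)] At most $q^{|V(X)|}$ points of $X$ have a given first coordinate.
\item[(2)] If $(A,B)$ is a spectral pair and $j\in V(B)$, then $\Phi_{q^{b-j}}$ divides $A(z)=\sum_{(u,x)\in A}z^x$. Consequently $q^{|V(B)|}$ divides $|A|$.
\end{itemize}
\end{lemma}

\begin{proof}
Two points of $X$ with the same first coordinate differ in a base-$q$ digit whose position lies in $V(X)$. This proves (1). In (2), $\widehat A$ vanishes at a point $(0,y)$ with $v_q(y)=j$, so $A(z)$ vanishes at a primitive $q^{b-j}$-th root of unity. The last assertion follows from $\Phi_{q^{b-j}}(1)=q$.
\end{proof}

\subsection{Slabs}
We denote by $\overline X$ the image of $X\subset G$ in $G'$, counted with multiplicity. A \emph{section} is a map $\sigma:\Z_{q^{b-1}}\to\Z_{q^b}$ with $\sigma(z)\equiv z\pmod{q^{b-1}}$. The corresponding \emph{slab} of $X$ is
$$
X^\sigma=\{(u,x)\in X:\ x\text{ lies in the image of }\sigma\}.
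$$
The set $X$ is the disjoint union of the $q$ slabs given by $\sigma+iq^{b-1}$, $0\le i<q$.

\section{The projection attached to a spectral pair}\label{s3}

Throughout this section, $q$ is odd and $(A,B)$ is a spectral pair in $G$ with $|A|=n$. Points of $A$ are written $a=(u,x)$ and $a'=(u',x')$, and points of $B$ are written $\beta=(v,y)$. For $x\in\Z_{q^b}$ and $0\le c<q$, put
$$
A_x=A\cap(K\times\{x\}),\qquad B_c=\{(v,y)\in B:\ y\equiv c\!\!\pmod q\}.
$$
In $\mathbb{C}^A$, let $P_x$ be the coordinate projection onto $\mathbb{C}^{A_x}$. Let $R_c$ be the orthogonal projection onto the span of the columns indexed by $B_c$, so that
$$
R_c(a,a')=\frac1n\sum_{\beta\in B_c}\langle a-a',\beta\rangle.
$$
The $R_c$ are mutually orthogonal and sum to $I$. Hence $Z=\sum_c\zeta^cR_c$ is unitary, $Z^q=I$, and
\begin{equation}\label{Zt}
Z^t(a,a')=\frac1n\,\widehat B(u-u',\,x-x'+tq^{b-1}).
\end{equation}
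We say that a matrix has \emph{degree} $t\in\Z_q$ if its entry at $(a,a')$ vanishes unless $x'=x+tq^{b-1}$. Degrees add under multiplication and change sign under taking adjoints. A matrix has degree $0$ if and only if it commutes with all the $P_x$.

\begin{lemma}\label{dich}
There is an orthogonal projection $\Pi$ of degree $0$, commuting with $Z$, such that $Z(I-\Pi)$ has degree $0$ and $S=Z\Pi$ has degree $1$.
\end{lemma}

\begin{proof}
Suppose that $x'\ne x$ and $x'\ne x+tq^{b-1}$. Then $x-x'+tq^{b-1}$ has the same valuation as $x-x'$, so it is a unit multiple of $x-x'$. Since $\widehat B(a-a')=0$, Lemma \ref{galois}(1) and \eqref{Zt} give $Z^t(a,a')=0$. Thus $Z^t$ is the sum of a matrix of degree $0$ and a matrix of degree $t$.

Write $Z=D+S$, with $D$ of degree $0$ and $S$ of degree $1$. As $q\ge3$, the residues $0,1,-1$ are distinct. Comparing degrees in $Z^*Z=ZZ^*=I$ therefore gives
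$$
D^*S=0,\qquad SD^*=0,\qquad D^*D+S^*S=I.
$$
The matrix $Z^2$ has no component of degree $1$, so $DS+SD=0$. It follows that
$$
(DS)^*DS=-S^*D^*SD=0,
$$
and hence $DS=SD=0$.

Put $\Pi=S^*S=I-D^*D$, which has degree $0$. The relations above give $S\Pi=\Pi S=S$ and $D\Pi=\Pi D=0$. So $\Pi^2=S^*S\Pi=\Pi$, and $Z\Pi=\Pi Z=S$.
\end{proof}

We have $R_c=\frac1q\sum_{t=0}^{q-1}\zeta^{-ct}Z^t$. By Lemma \ref{dich}, $R_c(I-\Pi)$ has degree $0$, while the component of degree $0$ of $R_c\Pi$ is $\Pi/q$. Therefore
\begin{equation}\label{block}
P_xR_cP_x=P_xR_c(I-\Pi)+\frac1qP_x\Pi,
\end{equation}
and both $P_xR_c(I-\Pi)$ and $P_x\Pi$ are orthogonal projections. The unitary $Z$ maps the range of $P_{x+q^{b-1}}\Pi$ into the range of $P_x\Pi$. So the rank $\rho(x)$ of $P_x\Pi$ depends only on $x\bmod q^{b-1}$.

We now draw three consequences. The first one explains the role of $\Pi$.

\begin{lemma}\label{descent}
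Put
$$
B^\flat=\{(v,\lfloor y/q\rfloor):(v,y)\in B\},\qquad B^\sharp=\{(v,y/q):(v,y)\in B_0\},
$$
where $y$ is taken in $\{0,\dots,q^b-1\}$.
\begin{itemize}
\item[(1)] If $\Pi=0$, then $\overline A$ and $B^\flat$ are sets of $n$ elements and form a spectral pair in $G'$.
\item[(2)] If $\Pi=I$, then for every section $\sigma$ the sets $\overline{A^\sigma}$ and $B^\sharp$ have $n/q$ elements and form a spectral pair in $G'$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Consider the matrix indexed by $A\times B$ with entries $\langle u,v\rangle\omega^{xq\lfloor y/q\rfloor}$. The inner product of its rows $a\neq a'$ is
$$
n\sum_{c=0}^{q-1}\omega^{-(x-x')c}R_c(a,a').
$$
If $x\ne x'$, every term vanishes, because $R_c$ has degree $0$. If $x=x'$, the sum vanishes because $\sum_cR_c=I$. So this square matrix has orthogonal rows. In particular it has no repeated row or column, and (1) follows.

(2) Here \eqref{block} reads $P_xR_0P_x=P_x/q$, and a diagonal entry gives $|B_0|=n/q$. Since $|A_x|=\rho(x)$, every slab of $A$ has $n/q$ elements. Let $a\ne a'$ lie in the same slab. Then either $x=x'$ or $x\not\equiv x'\pmod{q^{b-1}}$. In both cases $R_0(a,a')=0$. Hence the square matrix $(\langle a,\beta\rangle)_{a\in A^\sigma,\beta\in B_0}$ has orthogonal rows. It is the character matrix of $\overline{A^\sigma}$ and $B^\sharp$ in $G'$.
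\end{proof}

\begin{lemma}\label{totals}
If $b-1\in V(A)$, then all the multiplicities of the image of $A$ in $\Z_{q^{b-1}}$ are divisible by $q$.
\end{lemma}

\begin{proof}
The hypothesis gives $\widehat B(0,q^{b-1})=0$, so $|B_c|=n/q$ for all $c$. The trace of the left side of \eqref{block} is then $|A_x||B_c|/n=|A_x|/q$. The trace of a projection is an integer, so $|A_x|\equiv\rho(x)\pmod q$. It remains to sum over the $q$ values of $x$ in a class modulo $q^{b-1}$.
\end{proof}

For $X\subset A$ and $Y\subset B$, let $W(X,Y)$ be the matrix $(\langle u,v\rangle)_{(u,x)\in X,\,(v,y)\in Y}$. It is obtained from the character table of $K$ by deleting and repeating rows and columns. That table has operator norm $|K|^{1/2}$, so Lemma \ref{count}(1) gives
\begin{equation}\label{norm}
\|W(X,Y)\|^2\le|K|\,q^{|V(X)|+|V(Y)|}.
\end{equation}

\begin{lemma}\label{large}
The following hold.
\begin{itemize}
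\item[(1)] If $\Pi\ne I$, then $\|W(A_x,B_c)\|^2\ge n$ for some $x$ and $c$.
\item[(2)] If $\Pi\ne0$, then $\|W(X,B)\|^2\ge qn$ for some set $X$ of the form $\bigcup_{i=0}^{q-1}A_{x_0+iq^{b-1}}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The projections $P_xR_c(I-\Pi)$ sum to $I-\Pi$, so one of them is nonzero. By \eqref{block}, the corresponding matrix $P_xR_cP_x$ has norm at least $1$. On $\mathbb{C}^{A_x}$ it equals $\frac1nWW^*$ with $W=W(A_x,B_c)$.

(2) Choose $x_0$ with $P_{x_0}\Pi\ne0$, and let $W=W(X,B)$. The space $\mathbb{C}^X$ is invariant under $Z$ and $\Pi$. For $a,a'\in X$ we have $WW^*(a,a')=\widehat B(u-u',0)$. If $x=x'$, this equals $nI(a,a')$. If $x'=x+tq^{b-1}$ with $0<t<q$, it equals $nZ^t(a,a')=n(Z^t\Pi)(a,a')$ by \eqref{Zt}. Hence on $\mathbb{C}^X$
$$
WW^*=n\Big(I+\sum_{t=1}^{q-1}Z^t\Pi\Big)=n(I-\Pi)+qnR_0\Pi.
$$
The projection $R_0\Pi$ is nonzero on $\mathbb{C}^X$, since $P_{x_0}R_0\Pi P_{x_0}=P_{x_0}\Pi/q$. So $qn$ is an eigenvalue of $WW^*$.
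\end{proof}

\section{Tiles in $H\times\Z_N$ $\Rightarrow$ spectral sets}\label{s4}

In this section we prove Theorem \ref{main2}. The prime $q$ may be equal to $2$.

\begin{lemma}\label{slab}
Suppose that $A\oplus T=G$ and $\widehat A(0,1)=0$. Then $\overline T$ is a set, and $\overline{A^\sigma}\oplus\overline T=G'$ for every section $\sigma$.
\end{lemma}

\begin{proof}
Let $f(u,z)$ be the number of pairs in $A^\sigma\times T$ whose sum has image $(u,z)$ in $G'$. We must show that $f=1$. For $\psi\in K$ and $z\in\Z_{q^{b-1}}$, put $\overline A_z(\psi)=\sum_{x\equiv z}A_x(\psi)$, and define $\overline T_z(\psi)$ in the same way. Then
$$
f_z(\psi):=\sum_{u\in K}f(u,z)\langle u,\psi\rangle=\sum_{z_1+z_2=z}A_{\sigma(z_1)}(\psi)\,\overline T_{z_2}(\psi).
$$
Let $\delta(\psi)$ be $1$ for $\psi=0$ and $0$ otherwise. Since $A\oplus T=G$, we have
$$
\sum_{z_1+z_2=z}\overline A_{z_1}(\psi)\,\overline T_{z_2}(\psi)=q|K|\delta(\psi).
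$$

If $\widehat A(\psi,1)=0$, then $\overline A_{z_1}(\psi)=qA_{\sigma(z_1)}(\psi)$ by Lemma \ref{galois}(2), and so $f_z(\psi)=|K|\delta(\psi)$. This case includes $\psi=0$. If $\widehat A(\psi,1)\ne0$, then $\psi\ne0$ and $\widehat T(\psi,1)=0$. The same lemma gives $\overline T_{z_2}(\psi)\in q\OO$, and so $f_z(\psi)\in q\OO$.

In all cases $f_z(\psi)\equiv|K|\delta(\psi)$ modulo $q\OO$. By Fourier inversion on $K$, we get $|K|f(u,z)\equiv|K|\pmod q$, that is, $f\equiv1\pmod q$. As $f$ is a nonnegative integer function, $f\ge1$. Finally $f_z(0)=|K|$ shows that $f$ has mean $1$, so $f=1$.
\end{proof}

Theorem \ref{main2} follows by applying the next proposition to each Sylow subgroup of $\Z_N$ in turn.

\begin{proposition}
Suppose that $K$ has \US. For every $b\ge0$ and every tile $T$ of $K\times\Z_{q^b}$, the tiling complements of $T$ have a common spectrum of the form $\Lambda\times L$, with $\Lambda\subset K$ and $L\subset\Z_{q^b}$.
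\end{proposition}

\begin{proof}
We use induction on $b$. The case $b=0$ is the hypothesis. Let $b\ge1$, and let $A$ be any tiling complement of $T$.

Suppose first that $\widehat T(0,1)=0$, and fix a section $\sigma$. Lemma \ref{slab}, with the roles of $A$ and $T$ exchanged, gives $\overline A\oplus\overline{T^\sigma}=G'$. Let $\Lambda\times L'$ be a common spectrum of the tiling complements of $\overline{T^\sigma}$. Then $\Lambda\times qL'$ is a spectrum of $A$, and it does not depend on $A$.

Suppose now that $\widehat T(0,1)\ne0$. Then $\widehat A(0,1)=0$, so $\overline{A^\sigma}\oplus\overline T=G'$ for all $\sigma$. Let $\Lambda\times L'$ be a common spectrum of the tiling complements of $\overline T$, and put
$$
L=\{c+q\eta:\ 0\le c<q,\ \eta\in L'\}.
$$
Since $A$ is a disjoint union of $q$ slabs, $|\Lambda\times L|=|A|$. Take two distinct points of $\Lambda\times L$.

If they have the same $c$, their difference is $(\psi,q\eta)$, where $(\psi,\eta)$ is a nonzero difference of $\Lambda\times L'$. The character sum over each slab vanishes at this point, and so does $\widehat A$.

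If they have different values of $c$, their difference is $(\psi,s)$ with $q\nmid s$ and $\psi\in\Lambda-\Lambda$. Now $(\psi,0)$ is a difference of $\Lambda\times L'$. Hence the sum $\sum_zA_{\sigma(z)}(\psi)$ equals $0$ if $\psi\ne0$, and $|A|/q$ if $\psi=0$. In particular it does not depend on $\sigma$. Changing one value of $\sigma$ at a time, we see that $A_x(\psi)$ depends only on $x\bmod q^{b-1}$. By Lemma \ref{galois}(2), $\widehat A(\psi,s)=0$.
\end{proof}

\section{Spectral sets in $H\times\Z_N$ $\Rightarrow$ tiles}\label{s5}

In this section $q$ is odd, and we keep the notation of Section \ref{s3}. Write $n=q^km$ with $q\nmid m$. We determine $\Pi$ in two cases and then run the induction.

\subsection{Case 1: $q\nmid n$}

\begin{proposition}\label{case1}
If $k=0$, then $\Pi=0$.
\end{proposition}

\begin{proof}
By \eqref{Zt}, a nonzero entry of $S$ has the form $\frac1n\widehat B(u-u',0)$ with $x'=x+q^{b-1}$. For such a pair $\widehat B(u-u',-q^{b-1})=0$. Apply Lemma \ref{galois}(2) to the image of $B$ in $K\times\Z_q$. It shows that $\sum_{(v,y)\in B_c}\langle u-u',v\rangle$ does not depend on $c$. Therefore all entries of $S$ lie in $q\OO[1/n]$.

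Since $S=SS^*S$, if the entries of $S$ lie in $q^e\OO[1/n]$, then they lie in $q^{3e}\OO[1/n]$. The ring $\OO[1/n]$ is a free $\Z[1/n]$-module and $q\nmid n$, so $\bigcap_eq^e\OO[1/n]=\{0\}$. Hence $S=0$ and $\Pi=0$.
\end{proof}

\subsection{Case 2: $|K|<qm$}

\begin{proposition}\label{case2}
Suppose that $|K|<qm$. Then $|V(B)|=k$. Moreover, $\Pi=I$ if $0\in V(B)$, and $\Pi=0$ if $0\notin V(B)$.
\end{proposition}

\begin{proof}
The hypothesis says that
\begin{equation}\label{dense}
|K|q^{k-1}<n.
\end{equation}
By Lemma \ref{count}, $n\le|K|q^{|V(B)|}$ and $|V(B)|\le k$. Hence $|V(B)|=k$.

Assume that $0\in V(B)$. For all $x$ and $c$ we have $V(A_x)=\emptyset$ and $V(B_c)\subset V(B)\setminus\{0\}$. By \eqref{norm} and \eqref{dense},
$$
\|W(A_x,B_c)\|^2\le|K|q^{k-1}<n.
$$
So $\Pi=I$ by Lemma \ref{large}(1).

Assume that $0\notin V(B)$. We claim that $b-1\notin V(A)$. Otherwise, by Lemma \ref{totals}, the remainder of $A(z)$ modulo $z^{q^{b-1}}-1$ is $qF(z)$ with $F\in\Z[z]$. Each of the $k$ monic polynomials $\Phi_{q^{b-j}}$, $j\in V(B)$, divides $A(z)$ by Lemma \ref{count}(2). It also divides $z^{q^{b-1}}-1$, because $j\ge1$. So their product divides $F$ in $\Z[z]$, and $q^k$ divides $F(1)=n/q$. This contradiction proves the claim.

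It follows that $V(X)=\emptyset$ for every set $X$ as in Lemma \ref{large}(2). By \eqref{norm} and \eqref{dense},
$$
\|W(X,B)\|^2\le|K|q^k<qn.
$$
So $\Pi=0$.
\end{proof}

\subsection{The induction}

In both cases, the value of $\Pi$ is determined by $B$ and does not depend on the spectrum $A$. This is what allows \UT{} to be lifted.

\begin{proposition}\label{lift}
Suppose that $K$ has \UT. Let $b\ge0$, and let $B\subset K\times\Z_{q^b}$ be a spectral set with $|B|=q^km$ and $q\nmid m$. If $k=0$ or $|K|<qm$, then the spectra of $B$ have a common tiling complement.
\end{proposition}

\begin{proof}
We use induction on $b$. The case $b=0$ is the hypothesis. Let $b\ge1$. By Propositions \ref{case1} and \ref{case2}, either $\Pi=0$ for all spectra $A$ of $B$, or $\Pi=I$ for all of them. The second alternative occurs only when $|K|<qm$.

In the first alternative, Lemma \ref{descent}(1) shows that each $\overline A$ is a spectrum of $B^\flat$, and $|B^\flat|=|B|$. By induction, these spectra have a common tiling complement $T'$ in $G'$. The full preimage of $T'$ in $G$ is a tiling complement of every $A$.

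In the second alternative, Lemma \ref{descent}(2) shows that each $\overline{A^\sigma}$ is a spectrum of $B^\sharp$, and $|B^\sharp|=q^{k-1}m$. By induction, these spectra have a common tiling complement $T'$. Let $T$ be the lift of $T'$ to $K\times\{0,\dots,q^{b-1}-1\}\subset G$. Then $|A||T|=|G|$.

Suppose that $a-a'=t-t'$ with $a,a'\in A$ and $t,t'\in T$. The second coordinate of $t-t'$ is not a nonzero multiple of $q^{b-1}$ in $\Z_{q^b}$. So $a$ and $a'$ lie in a common slab $A^\sigma$. Since $\overline{A^\sigma}\oplus T'=G'$, the images of $t$ and $t'$ coincide, and so $t=t'$. Hence $A\oplus T=G$.
\end{proof}

\begin{proposition}\label{general}
Let $N$ be odd and coprime to $|H|$, and suppose that \eqref{sep} holds. Let $M$ be the product of those primes dividing $N$ which are at most $|H|$. If $H\times\Z_{M'}$ has \UT{} for every $M'\mid M$, then $H\times\Z_N$ has \UT.
\end{proposition}

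\begin{proof}
We use induction on the number of prime factors of $N$. The hypotheses remain valid when a prime is removed from $N$. So, for every prime $q\mid N$, the group $K=H\times\Z_{N/q^{v_q(N)}}$ has \UT. We may assume that $N\ne M$.

Let $B\subset H\times\Z_N$ be spectral, with $|B|=n$. If some prime $q\mid N$ does not divide $n$, then Proposition \ref{lift} applies with $k=0$. So assume that every prime factor of $N$ divides $n$.

If $N$ is not square-free, let $q$ be its largest repeated prime factor. Otherwise, let $q$ be any prime factor exceeding $|H|$. Write $n=q^km$ with $q\nmid m$. Then $m$ is divisible by all the other prime factors of $N$, so
$$
\frac{|K|}{m}\le|H|\prod_{p\mid N,\ p\ne q}p^{\,v_p(N)-1}<q.
$$
Thus Proposition \ref{lift} applies again.
\end{proof}

\section{Proofs of the main results}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
The ``if'' part of (1) is Proposition \ref{general} with $M=1$. The ``if'' part of (2) follows from Theorem \ref{main2}. For the converses, fix a prime $q\mid N$. It suffices to find counterexamples in the subgroup $H\times\Z_q$. We use Sections \ref{s3}--\ref{s5} with $K=H$ and $b=1$.

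Suppose that \UT{} fails for a spectral set $C\subset H$. Let $\Delta$ be the union of the difference sets of all spectra of $C$. Since $q>|H|$, there are spectra $E_0,\dots,E_{q-1}$ of $C$, with repetitions allowed, such that $\bigcup_i(E_i-E_i)=\Delta$. A common tiling complement of the $E_i$ would be a tiling complement of every spectrum of $C$, so there is none. Put
$$
A=\bigcup_{i=0}^{q-1}E_i\times\{i\}.
$$
We have $\widehat A(\psi,t)=\sum_i\zeta^{it}\widehat{E_i}(\psi)$, which shows that $C\times\Z_q$ is a spectrum of $A$ and that $\widehat A(0,1)=0$. If $A\oplus T=H\times\Z_q$, then Lemma \ref{slab} gives $E_i\oplus\overline T=H$ for all $i$, which is impossible. So $A$ is spectral and does not tile.

Suppose that \US{} fails for a tile $T\subset H$, and put $m=|H|/|T|$. Let $\mathcal N$ be the set of common zeros of the functions $\widehat E$, where $E$ runs over the tiling complements of $T$. Since $q>|H|$, there are tiling complements $E_0,\dots,E_{q-1}$ such that $\widehat{E_0},\dots,\widehat{E_{q-1}}$ have no common zero outside $\mathcal N$. A common spectrum of the $E_i$ would be a spectrum of every tiling complement of $T$, so there is none. Define $A$ as above. It tiles with $T\times\{0\}$.

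Assume that $A$ has a spectrum $B$. We have $|A|=qm$ with $q\nmid m$, and $|H|<qm$. Proposition \ref{case2} gives $V(B)=\{0\}$ and $\Pi=I$. By Lemma \ref{descent}(2), $B^\sharp$ is then a spectrum of every $E_i$, which is impossible. So $A$ tiles and is not spectral.
\end{proof}

To obtain the explicit families, we verify the two properties for some small groups.

\begin{lemma}\label{baseUS}
The group $\Z_p^d$ has \US{} for $d\le3$.
\end{lemma}

\begin{proof}
Let $T$ be a tile. The cases $|T|=1$ and $|T|=p^d$ are trivial. Note that the zero set of $\widehat T$ is invariant under multiplication by nonzero scalars.

If $|T|=p^{d-1}$, choose $\xi\ne0$ with $\widehat T(\xi)\ne0$. The line spanned by $\xi$ is a spectrum of every tiling complement of $T$.

If $|T|=p$, let $\ell$ be the line spanned by a nonzero difference of $T$. A tiling complement $E$ of $T$ is also a tiling complement of $sT$ for all $s\ne0$. So $E-E$ meets $\ell$ only in $0$, and $E$ is a transversal to $\ell$. The annihilator of $\ell$ is therefore a spectrum of $E$.
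\end{proof}

\begin{lemma}\label{baseUT}
Let $H=\Z_{p^a}$ or $H=\Z_p^2$, and let $M$ be odd, square-free and coprime to $p$. Then $H\times\Z_M$ has \UT.
\end{lemma}

\begin{proof}
Let $B$ be spectral with $|B|=n$, and let $A$ be any spectrum of $B$. By induction on the number of prime factors of $M$ and Proposition \ref{lift}, we may assume that $M\mid n$. Put $j=v_p(n)$, so that $n\ge p^jM$. It suffices to find a set $T\subset H$, depending only on $B$, such that
$$
|T|\ge|H|/p^j\qquad\text{and}\qquad\widehat B(\xi,0)\ne0\ \text{ for all nonzero }\xi\in T-T.
$$
Indeed, the translates of $A$ by the elements of $T\times\{0\}$ are then disjoint, and $|A||T|\ge|H|M$.

For $H=\Z_{p^a}$, let $J$ be the set of $0\le i<a$ with $\widehat B(p^i,0)=0$. As in Lemma \ref{count}(2), we have $|J|\le j$. Take for $T$ the set of elements whose base-$p$ digits vanish at the positions in $J$.

For $H=\Z_p^2$, recall that $\widehat B(\xi,0)=0$ implies $p\mid n$. If $j=0$, take $T=H$. If $j\ge2$, take $T=\{0\}$. If $j=1$, the image of $B$ in $H$ is not uniform, so $\widehat B(\xi,0)\ne0$ for some $\xi\ne0$. Take for $T$ the line spanned by $\xi$.
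\end{proof}

\begin{proof}[Proof of Corollary \ref{families}]
Part (c), and the direction $\TS$ in (a) and (b), follow from Theorem \ref{main2}, applied to the trivial group or to the groups of Lemma \ref{baseUS}. The direction $\ST$ in (a) follows from Proposition \ref{general} and Lemma \ref{baseUT}.

For (b), it remains to show that $H=\Z_{p^ar^c}$ has \UT. We use \cite[Theorem 1.2 and Lemma 3.1]{fk}. Together they state the following. Suppose that $h:H\to[0,\infty)$ is positive definite and $h(0)=1$. Then the sets $A\subset H$ with $1_A*h=1$ all tile $H$, and they have a common tiling complement. Given a spectral set $B$, take $h=|\widehat B|^2/|B|^2$. By Parseval's identity, $1_A*h=1$ for every spectrum $A$ of $B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{padic}]
Let $\mathfrak o$ be the ring of integers of $\Q_q$. After a dilation by a power of $q$, a compact open set $\Omega$ is the preimage in $H\times\mathfrak o$ of a set $A\subset H\times\Z_{q^b}$, for some $b\ge1$. Every nonempty $A$ arises in this way. By Theorem \ref{main}, it suffices to show that $\Omega$ is a tile, or spectral, exactly when $A$ is.

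The set $\Omega$ tiles $H\times\Q_q$ if and only if it tiles the open subgroup $H\times\mathfrak o$, and this holds if and only if $A$ tiles.

A set $\Lambda$ is a spectrum of $\Omega$ if and only if $\sum_{\lambda\in\Lambda}|\widehat{1_\Omega}(\xi-\lambda)|^2=|\Omega|^2$ for all $\xi$. The function $\widehat{1_\Omega}$ vanishes outside $\Gamma=H\times q^{-b}\mathfrak o$. On $\Gamma$ it factors through $\Gamma/\mathfrak o\cong H\times\Z_{q^b}$, where it is a constant multiple of the Fourier transform of $1_A$. So the condition says that the part of $\Lambda$ in each coset of $\Gamma$, once translated into $\Gamma$, projects bijectively onto a spectrum of $A$. Such a set $\Lambda$ exists if and only if $A$ is spectral.
\end{proof}

\end{document}
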